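\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\diag}{\mathop{\triangle}\nolimits}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weak diamond at the least inaccessible]{A short proof that weak diamond can fail at the least inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
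\subjclass[2020]{03E35, 03E55}
\keywords{Weak diamond, inaccessible cardinal, Radin forcing}

\begin{document}

\begin{abstract}
We give a simpler proof of Golshani's theorem that a $(\kappa+3)$-strong cardinal $\kappa$ can be forced to become the least inaccessible cardinal, with weak diamond failing at $\kappa$. We use a version of Radin forcing with collapses in which the points below $\kappa$ carry filters that need not come from measures. The analysis then takes place at $\kappa$ alone, with a single elementary embedding.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two guessing principles at a regular uncountable cardinal $\kappa$. Jensen's diamond $\Diamond_\kappa$ \cite{jensen} provides sets $S_\alpha\subseteq\alpha$ such that each $X\subseteq\kappa$ satisfies $X\cap\alpha=S_\alpha$ for stationarily many $\alpha<\kappa$. The weak diamond $\Phi_\kappa$ of Devlin and Shelah \cite{ds} provides, for each coloring $c:2^{<\kappa}\to2$, a function $g:\kappa\to2$ such that each $f:\kappa\to2$ satisfies $c(f\rest\alpha)=g(\alpha)$ for stationarily many $\alpha$. Coloring the guesses of a diamond sequence shows that $\Diamond_\kappa$ implies $\Phi_\kappa$.

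At a successor cardinal $\lambda^+$ both principles fail as soon as $2^\lambda=2^{\lambda^+}$ (see \cite{bgh}). Strongly inaccessible cardinals are harder. In unpublished work, Woodin used Radin forcing \cite{radin} to make diamond fail at one, and Ben-Neria, Garti and Hayut \cite{bgh} did the same for weak diamond. Their models have many large cardinals below $\kappa$. Golshani \cite{golshani} removed these by interleaving collapses, and obtained the theorem that we reprove here.

\begin{theorem}[Golshani]\label{main}
Let $\kappa$ be $(\kappa+3)$-strong. In some generic extension, $\kappa$ is strongly inaccessible, no smaller cardinal is even weakly inaccessible, and $\Phi_\kappa$ fails. In particular $\Diamond_\kappa$ fails there.
\end{theorem}

The proof in \cite{golshani} builds a hierarchy of measure sequences with guiding generics and proves the Prikry property by induction along it. It then uses a geometric characterization of genericity to keep $\kappa$ regular, and a cofinality computation to dispose of the limit points of the Radin club. We avoid these steps as follows.
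\begin{itemize}
\item The filters at points below $\kappa$ need not be complete or normal, and have no embeddings or guiding generics attached. We need the Prikry property only above the last point of a stem, and this requires no induction. A condition is a finite stem together with one set.
\item The requirement that a point lose its inaccessibility is part of the definition of a point. We build filters at $\kappa$ until this requirement first fails, so no cofinalities have to be computed.
\item A pigeonhole argument on the $\kappa$ many stems shows that the construction succeeds by stage $\kappa^+$. It replaces the geometric characterization.
\end{itemize}

Several ideas are borrowed. Radin forcing with guided collapses goes back to Foreman and Woodin \cite{fw} and Cummings \cite{cummings}. That length $\kappa^+$ keeps $\kappa$ regular is due to Mitchell \cite{mitchell}. The division into three sets in Claim~\ref{step} is the usual one for Radin forcing; see \cite{gitik,golshani}. The coding in Section~\ref{sec:wd} is that of \cite{bgh}, which develops Woodin's argument. The one substantial result that we quote is Cummings's preparation of the ground model, on which \cite{golshani} also relies. No theorem about Radin forcing is assumed.

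Section~\ref{sec:forcing} constructs the forcing and shows that it makes $\kappa$ the least inaccessible cardinal. Section~\ref{sec:wd} shows that $\Phi_\kappa$ fails in the extension.

\section{Radin forcing with collapses over arbitrary filters}\label{sec:forcing}

We force over a model $V$ with the following properties.
\begin{itemize}
\item[(A1)] There is an elementary $j:V\to M$ with critical point $\kappa$ and $V_{\kappa+2}\subseteq M$.
\item[(A2)] $2^\kappa=2^{\kappa^+}=\kappa^{++}$.
\item[(A3)] Some $K\in V$ is $M$-generic for $\Col(\kappa^{+4},{<}j(\kappa))^M$.
\end{itemize}
By (A1) and (A2), $H(\kappa^{+3})\subseteq M$. Stronger conditions are smaller, and $\lambda$-closed means closed under descending sequences of length less than $\lambda$.

\subsection{The ground model}
This subsection is standard. The following is the reverse Easton preparation of \cite{cummings}.

\begin{fact}[Cummings]\label{prep}
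Let $V_0$ satisfy GCH, and let $j_0:V_0\to M_0$ be the ultrapower by a $(\kappa,\kappa^{+3})$-extender, with $(V_0)_{\kappa+3}\subseteq M_0$. Then $V_0$ has a cofinality-preserving generic extension $V$ satisfying \textup{(A2)}, in which $j_0$ lifts to an embedding $j:V\to M$ satisfying \textup{(A1)} and ${}^\kappa M\subseteq M$.
\end{fact}

\begin{lemma}\label{ground}
If $\kappa$ is $(\kappa+3)$-strong, then \textup{(A1)--(A3)} hold in a generic extension.
\end{lemma}

\begin{proof}
We use the usual construction of generic filters twice (see \cite{handbook}). Let $N$ be an inner model closed under $\kappa$-sequences, and let a poset be $\kappa^{+4}$-closed in $N$. Suppose its maximal antichains in $N$ are covered by $\kappa^+$ members of $N$, each of size at most $\kappa^{+3}$ in $N$. Then a descending $\kappa^+$-sequence, dealing with one of these families at each step, generates an $N$-generic filter.

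First force GCH by the Easton iteration $\PP$ that uses $\Add(\gamma^+,1)$ at each infinite cardinal $\gamma$ of the current model. To see that $\kappa$ stays $(\kappa+3)$-strong, take a witness $k:V\to N$ with $N=\{k(h)(a):\dom h=V_\kappa,\ a\in V_{\kappa+3}\}$. Let $H$ be the generic up to and including $\Add(\kappa^{+3},1)$; this part of $\PP$ is computed correctly in $N$. The model $N[H]$ is closed under $\kappa$-sequences, contains the new $V_{\kappa+3}$, and gives the old $V_{\kappa+3}$ size $\kappa^{+3}$. Antichains in the rest of $k(\PP_\kappa)$ have names $k(h)(a)$ with $h:V_\kappa\to V_{\kappa+1}$, and these $h$ now number $\kappa^+$. So the construction above lifts $k$ through $\PP_\kappa$. From $\kappa$ on, $\PP$ is $\kappa^+$-closed, so the pointwise image of the remaining generic completes the lifting.

Now apply Fact~\ref{prep}. In $M$, the maximal antichains of the collapse in (A3) can be listed in type $j(\kappa)$. The ordinal $j(\kappa)$ is covered by the $\kappa^+$ sets $\{j_0(h)(a):a\in[\kappa^{+3}]^{<\omega}\}$, for $h:[\kappa]^{<\omega}\to\kappa$ in $V_0$. The same construction gives $K$.
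\end{proof}

\subsection{The forcing notion}
Let $\Col(\lambda,{<}\Ord)$ be the class of partial functions $q$ on $\Ord\times\lambda$ with $|q|<\lambda$ and $q(\gamma,i)<\gamma$. Filters on sets are allowed to be improper.

\begin{definition}\label{def}
The following notions are defined together by recursion on $\alpha$.
\begin{enumerate}
\item A \emph{point} is either the \emph{base point} $(\omega,\mathcal P(V_\omega),\emptyset)$ or a triple $y=(\alpha,\FF,e)$ such that
\begin{enumerate}
\item $\alpha$ is strongly inaccessible, $2^\alpha=\alpha^{++}$, and $e:{}^\alpha2\to H(\alpha^+)$;
\item $\FF$ is a filter on $V_\alpha$ containing, for each $\gamma<\alpha$, the set of nodes in $V_\alpha$ of height greater than $\gamma$;
\item $\RR(\alpha,\FF)$ forces that $\alpha$ is not weakly inaccessible.
\end{enumerate}
\item A \emph{node over} a point $y=(\alpha,\FF,e)$ is a pair $v=(y,q)$ with $q\in\Col(\alpha^{+4},{<}\Ord)$. The \emph{height} of $y$ and of $v$ is $\alpha$. We write $\alpha_v,\FF_v,e_v,\RR_v$ for $\alpha,\FF,e,\RR(\alpha,\FF)$, and likewise with subscript $y$. The node $(y,q')$ \emph{strengthens} $(y,q)$ if $q'\supseteq q$.
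\item A \emph{stem} is a sequence $s=\langle v_0,\dots,v_n\rangle$ of nodes with $v_0$ over the base point and $v_i\in V_{\alpha_{v_{i+1}}}$ for $i<n$. Its \emph{last point} is the point of $v_n$, and $\alpha_s=\alpha_{v_n}$. A node $v$ is \emph{above} $s$ if $s\cat v$ is a stem, that is, if $s\in V_{\alpha_v}$.
\item A set $A$ of nodes is \emph{large at} $v$ if $A\cap V_{\alpha_v}\in\FF_v$. We write $v\in[A]$ if $A$ is large at $v$ and $v$ strengthens a member of $A$. A stem $t$ \emph{obeys} $(s,A)$ if each node of $s$ has a strengthening in $t$ and all other nodes of $t$ are in $[A]$.
\item For inaccessible $\alpha$ and $\FF$ as in (1b), $\RR(\alpha,\FF)$ consists of the pairs $(s,A)$, where $s\in V_\alpha$ is a stem and $A\in\FF$ is a set of nodes that is large at each node of $s$. We put $(t,B)\le(s,A)$ if $t$ obeys $(s,A)$ and $B\subseteq A$.
\end{enumerate}
\end{definition}

The set $A$ serves both as a measure one set and as a constraint on future collapses. The function $e$ plays no role until Section~\ref{sec:wd}.

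For the rest of this subsection fix $\RR=\RR(\alpha,\FF)$, and consider only nodes and stems in $V_\alpha$. If $B$ is large at each node of $s$, and $A\in\FF$, define the condition
\[
(s;B,A)=\bigl(s,\ (B\cap V_{\alpha_s})\cup\{v\in A: v\text{ is a node above }s\}\bigr).
\]
Note that $(s;A,A\cap A^*)\le(s,A)$ for every condition $(s,A)$ and every $A^*\in\FF$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] The order is transitive, and two conditions are compatible iff some stem obeys both. Hence $\RR$ is $\alpha^+$-c.c., and $p\Vdash p'\in\dot G$ whenever all stems obeying $p$ obey $p'$.
\item[(b)] The stems obeying $(s;B,A)$ are the stems $t\cat v_1\cdots v_n$, $n\ge0$, such that $t$ obeys $(s,B)$, $t$ has the same last point as $s$, and $v_1,\dots,v_n\in[A]$.
\item[(c)] Let $y$ be a point with $\omega<\alpha_y<\alpha$. The conditions having a node over $y$ in their stem form an open subset of $\RR$. Splitting stems and sets into their parts inside and outside $V_{\alpha_y}$ identifies it with the product of $\RR_y$ and a poset of upper parts. So if a generic $G$ meets this set, the lower parts form an $\RR_y$-generic filter $G_y$.
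\end{enumerate}
\end{lemma}

\begin{proof}
The set $[A]$ is closed under strengthening and grows with $A$, which gives transitivity. If $t$ obeys both $(s,A)$ and $(s',A')$, then $(t,A\cap A')$ is a common extension. Conversely, the stem of a common extension obeys both. In particular conditions with the same stem are compatible, and (a) follows.

Parts (b) and (c) are read off from the definition using two observations. If a node lies in $V_\beta$, so does any node that it strengthens. And by (1b), discarding the nodes of height at most $\gamma<\alpha$ from a set affects neither its membership in $\FF$ nor its largeness at nodes of height greater than $\gamma$.
\end{proof}

\begin{lemma}\label{below}
Let $G\subseteq\RR$ be generic, and let $C$ be the set of heights of nodes in its stems. In $V[G]$, the set $C$ is closed in $\alpha$ and no cardinal below $\alpha$ is weakly inaccessible. If $C$ is bounded in $\alpha$, as it is when $\FF$ is improper, then $\alpha$ is not weakly inaccessible either.
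\end{lemma}

\begin{proof}
Let $\omega<\gamma<\alpha$, and let $(s,A)$ be a condition with no node of height $\gamma$ in its stem. Let $(y,q)$ be the last node of $s$ of height below $\gamma$, and put $\beta=\alpha_y$. Deleting from $A$ the nodes with height in $(\beta,\gamma]$ gives a condition, which forces $C\cap(\beta,\gamma]=\emptyset$. Below it, $q$ can always be extended at unused arguments $(\gamma,i)$, so these conditions $q$ generically give a map from $\beta^{+4}$ onto $\gamma$.

By density, for each $\gamma\in(\omega,\alpha)\setminus C$ the set $C\cap\gamma$ has a largest element $\beta$, and $|\gamma|\le(\beta^{+4})^V$ in $V[G]$. So $C$ is closed, no such $\gamma$ is weakly inaccessible, and $\alpha$ is not a limit cardinal if $C$ is bounded. If $\FF$ is improper, the conditions $(s;A,\emptyset)$ are dense and bound $C$.

Finally, if $\gamma\in C\setminus\{\omega\}$ is the height of the point $y$ of $G$, then by (1c) it is not weakly inaccessible in $V[G_y]$, and hence not in $V[G]$.
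\end{proof}

\subsection{The filters at $\kappa$}
By (A2), there are $2^\kappa$ sequences of length $\kappa^+$ from $H(\kappa^+)$. So we can fix functions $e_\eta:{}^\kappa2\to H(\kappa^+)$, for $\eta<\kappa^+$, such that
\begin{equation}\label{code}
\text{every $\kappa^+$-sequence from $H(\kappa^+)$ is $\langle e_\eta(f):\eta<\kappa^+\rangle$ for some $f\in{}^\kappa2$.}
\end{equation}
Define recursively
\begin{gather*}
\FF_\eta=\{X\subseteq V_\kappa: X\in U_\zeta\text{ for all }\zeta<\eta\},\qquad x_\eta=(\kappa,\FF_\eta,e_\eta),\\
U_\eta=\{X\subseteq V_\kappa:\exists q\in K\ \forall q'\le q\ \ (x_\eta,q')\in j(X)\},
\end{gather*}
where $q'$ ranges over $\Col(\kappa^{+4},{<}j(\kappa))^M$. Stop at the first $\xi$ such that either $\xi=\kappa^+$ or $x_\xi$ is not a point in $M$. We will not need to know which case occurs.

For $\eta<\xi$, the pairs $(x_\eta,q')$ are nodes of height $\kappa$ in $M$. Hence $U_\eta$ is a proper filter satisfying (1b), and $\FF_\eta$ satisfies (1b) for all $\eta\le\xi$. Put
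\[
\RR_\eta=\RR(\kappa,\FF_\eta),\qquad \FF=\FF_\xi,\qquad \RR=\RR_\xi.
\]
Each $x_\eta$ lies in $H(\kappa^{+3})\subseteq M$, and $M$ computes $\RR_\eta$ correctly. Since $\FF_0$ is improper, Lemma~\ref{below} shows that $x_0$ is a point in $M$. Thus $\xi>0$ and $\FF$ is proper.

From now on, nodes and stems of $V$ are taken from $V_\kappa$. A set of nodes is \emph{open} if it is closed under strengthening. Let $X^\perp$ be the set of nodes with no strengthening in $X$. For $I\subseteq V_\kappa$ let
\[
\diag_{a\in I}A_a=\{v: v\text{ is a node and }v\in A_a\text{ for all }a\in I\cap V_{\alpha_v}\}.
\]
By (1b), for sets of nodes $A_a$ we have:
\begin{equation}\label{D}
\text{if }v\in[\diag_{a\in I}A_a]\text{ and }b\in I\cap V_{\alpha_v},\text{ then }v\in[A_b].
\end{equation}

\begin{lemma}\label{filters}
Let $\eta<\xi$.
\begin{enumerate}
\item[(a)] Each member of $U_\eta$ has an open subset in $U_\eta$. An open $X$ is in $U_\eta$ iff $(x_\eta,q)\in j(X)$ for some $q\in K$, and otherwise $X^\perp\in U_\eta$.
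\item[(b)] $U_\eta$ is closed under $\diag$, and hence is $\kappa$-complete.
\item[(c)] If $A\in\FF_{\eta+1}$ is a set of nodes, then $[A]\in U_\eta$.
\end{enumerate}
Consequently each $\FF_\eta$, $\eta\le\xi$, is $\kappa$-complete and closed under $\diag$ and $A\mapsto[A]$.
\end{lemma}

\begin{proof}
(a) If $X\in U_\eta$, then so is the set of nodes all of whose strengthenings are in $X$. For open $X$, the $q$ with $(x_\eta,q)\in j(X)\cup j(X^\perp)$ form a dense set in $M$, which $K$ meets.

(b) Let $A_a\in U_\eta$ for $a\in I$, and let $D_a$ be the open set of $q$ such that $(x_\eta,q')\in j(A_a)$ for all $q'\le q$. The sequence $\langle D_a:a\in I\rangle$ is in $M$, and $K$ meets each $D_a$. As $K$ is $M$-generic for a poset that is $\kappa^+$-closed in $M$, it meets $\bigcap_aD_a$.

(c) We have $A\in U_\eta$, and $j(A)\cap V_\kappa=A\in\FF_\eta$, so $j(A)$ is large at every node over $x_\eta$.
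\end{proof}

\begin{lemma}\label{closure}
Let $T$ be a set of stems with $\{v:t\cat v\in T\}\in\FF$ for all $t\in T$. Then there is a set of nodes $A^*\in\FF$ such that $T$ contains every stem $t\cat v_1\cdots v_n$ with $t\in T$ and $v_1,\dots,v_n\in[A^*]$.
\end{lemma}

\begin{proof}
Choose open sets $A_t\subseteq\{v:t\cat v\in T\}$ in $\FF$, and put $A^*=\diag_{t\in T}A_t$. Since $[A_t]\subseteq A_t$, the conclusion follows from \eqref{D} by induction on $n$.
\end{proof}

\subsection{Basic properties of $\RR$}
We begin with the weak form of the Prikry property that we need. It allows new nodes to appear below the last point of the stem.

\begin{lemma}\label{prikry}
For every $(s,A)\in\RR$ and every sentence $\varphi$, some extension of $(s,A)$ decides $\varphi$ and has the same last point.
\end{lemma}

\begin{proof}
Call a stem \emph{good} if some condition with that stem forces $\varphi$. For each stem $t$, the set $Y_t=\{v:t\cat v\text{ is good}\}$ is open.

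\begin{claim}\label{step}
If $Y_t\in U_\eta$ for some $\eta<\xi$, then $t$ is good.
\end{claim}

\begin{proof}
In $M$, some condition $(t\cat(x_\eta,q),A')\in j(\RR)$ with $q\in K$ forces $j(\varphi)$. Let $B=A'\cap V_\kappa$. Then $B\in\FF_\eta$, and $B$ is large at each node of $t$. Let $Y$ be the set of $v$ for which there is $A_v$ with
\[
(t\cat v,A_v)\Vdash\varphi\quad\text{and}\quad A_v\cap V_{\alpha_v}=B\cap V_{\alpha_v}.
\]
This set is open and $(x_\eta,q)\in j(Y)$, so $Y\in U_\eta$. Let $Z$ be the open set of nodes $z$ such that $Y\cap[P]\cap V_{\alpha_z}\ne\emptyset$ for every set of nodes $P\in\FF_z$. By Lemma~\ref{filters}(c), $[B]\in U_\zeta$ for $\zeta<\eta$. Also $Z\in U_\zeta$ for $\eta<\zeta<\xi$, because every set of nodes $P\in\FF_\zeta$ satisfies $Y\cap[P]\in U_\eta$. Hence
\[
A^*=([B]\cup Y\cup Z)\cap\diag_{v\in Y}A_v\in\FF.
\]

We show that $(t;B,A^*)\Vdash\varphi$. Let $(u,P)$ extend this condition, and write $u=t'\cat v_1\cdots v_n$ as in Lemma~\ref{basic}(b). Each $v_i$ is in the open set $[B]\cup Y\cup Z$. Let $k$ be least with $v_k\notin[B]$, or $k=n+1$ if there is no such index.

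If $v_k\in Z$, apply the definition of $Z$ to the part of $P\cap V_{\alpha_{v_k}}$ above $t'\cat v_1\cdots v_{k-1}$. It gives a node of $Y\cap[P]$ that can be inserted into $u$ just before $v_k$. If $k=n+1$, such a node can be appended to $u$, since $Y\cap[P]\in U_\eta$. So after extending $(u,P)$ we may assume that $v_1,\dots,v_{k-1}\in[B]$ and $v_k=v\in Y$.

Now $u$ obeys $(t\cat v,A_v)$. Indeed, its new nodes before $v$ are in $[B]\cap V_{\alpha_v}\subseteq[A_v]$, and those after $v$ are in $[A_v]$ by \eqref{D}. So $(u,P)$ is compatible with a condition forcing $\varphi$, as required.
\end{proof}

Let $T$ be the set of stems that are not good. For $t\in T$, the claim and Lemma~\ref{filters}(a) give $Y_t^\perp\in\FF$. So Lemma~\ref{closure} applies to $T$ and yields a set $A^*$. If $(s;A,A\cap A^*)$ forces $\neg\varphi$, we are done. Otherwise it is obeyed by a good stem $t\cat v_1\cdots v_n$, written as in Lemma~\ref{basic}(b). By the choice of $A^*$, the stem $t$ is good, say $(t,B)\Vdash\varphi$. Then $(t,A\cap B)$ is the required extension.
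\end{proof}

Let $v$ be a node over a point $y$ other than the base point, and let $A\in\FF$ and $W\subseteq\RR_y$. For $r=(t,B)\in\RR_y$ write $\langle r,v,A\rangle=(t\cat v;B,A)$. The upper part of this condition does not depend on $r$. Say that $(v,A)$ \emph{reduces $\varphi$ to $W$} if, for all $r\in\RR_y$,
\[
\langle r,v,A\rangle\Vdash\ \varphi\leftrightarrow\dot G_y\cap W\ne\emptyset.
\]
This persists when $v$ is strengthened or $A$ is shrunk.

\begin{lemma}\label{reduce}
For every such $v$ and every $\varphi$, there are a strengthening $v^*$ of $v$, a set $A^*\in\FF$ and $W\subseteq\RR_y$ with $|W|\le\alpha_y$, such that $(v^*,A^*)$ reduces $\varphi$ to $W$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_y$. Go through the at most $\alpha^{++}$ conditions $r\in\RR_y$, strengthening $v$ and shrinking a set $A\in\FF$ along the way. At the step for $r$, Lemma~\ref{prikry} gives $(t'\cat v',P)\le\langle r,v,A\rangle$ deciding $\varphi$, with $v'$ over $y$. Replace $v$ by $v'$ and $A$ by $A\cap P$. Then $r'=(t',P\cap V_\alpha)$ extends $r$, and $\langle r',v,A\rangle$ decides $\varphi$. Lower bounds exist at limit steps and at the end, as $\Col(\alpha^{+4},{<}\kappa)$ is $\alpha^{+4}$-closed and $\FF$ is $\kappa$-complete.

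For the final pair $(v^*,A^*)$, densely many $r\in\RR_y$ are such that $\langle r,v^*,A^*\rangle$ decides $\varphi$. Take a maximal antichain of such $r$, and let $W$ consist of its members for which the decision is positive. Now apply Lemma~\ref{basic}(a) and (c).
\end{proof}

\begin{lemma}\label{limit}
$\RR$ forces $2^\beta<\kappa$ for all $\beta<\kappa$.
\end{lemma}

\begin{proof}
Suppose $p\Vdash2^\beta\ge\kappa$. Extending $p$, we may assume that $p=\langle r,v,A\rangle$, where $v$ is over a point $y$ of height greater than $\beta$. Since $|\RR_y|<\kappa$, there is a name $\dot a$ that $p$ forces to be a subset of $\beta$ outside $V[\dot G_y]$. Apply Lemma~\ref{reduce} successively to the sentences ``$i\in\dot a$'' for $i<\beta$, taking lower bounds. We obtain sets $W_i$ and an extension $\langle r,v^*,A^*\rangle$ of $p$ forcing $\dot a=\{i<\beta:\dot G_y\cap W_i\ne\emptyset\}$. This set is in $V[\dot G_y]$, a contradiction.
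\end{proof}

\begin{lemma}\label{regular}
If $\xi=\kappa^+$, then $\RR$ forces that $\kappa$ is regular.
\end{lemma}

\begin{proof}
We first show that density reflects from $\RR$ to the posets $\RR_\eta$.

\begin{claim}\label{reflect}
Let $\Gamma$ be a set of stems such that every condition in $\RR$ is obeyed by a member of $\Gamma$. Then the same is true of $\RR_\eta$ for all large enough $\eta<\kappa^+$.
\end{claim}

\begin{proof}
Let $T_\eta$ be the set of stems $t$ such that some $(t,B)\in\RR_\eta$ is obeyed by no member of $\Gamma$. These sets are disjoint from $\Gamma$ and decrease with $\eta$. There are only $\kappa$ stems, so $T_\eta$ has a constant value $T$ for large $\eta$. We must show that $T=\emptyset$.

If $(t,B)$ witnesses $t\in T_\eta$, then every stem $u$ obeying $(t,B)$ is in $T_\eta$, as witnessed by $(u,B)$. This includes $t\cat v$ for all $v\in[B]$ above $t$. Hence for $t\in T$ the set $\{v:t\cat v\in T\}$ is in $\FF_\eta$ for all large $\eta$, and so in $\FF$. Let $A^*$ be given by Lemma~\ref{closure}. If some $(t,B)$ witnessed $t\in T_\eta=T$, then by Lemma~\ref{basic}(b) all stems obeying $(t;B,A^*)\in\RR$ would be in $T$. None would be in $\Gamma$, contrary to our assumption.
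\end{proof}

Let $\dot h$ name a function from some $\delta<\kappa$ to $\kappa$. For $i<\delta$, let $\Gamma_i$ be the set of stems $t$ for which some condition $(t,A_{t,i})$ forces a value $\gamma_{t,i}$ for $\dot h(i)$. Fix $\eta<\kappa^+$ such that the conclusion of the claim holds for every $\Gamma_i$. Then $U_\eta$ contains the set $X$ of nodes $v$ with the following property: for each $i<\delta$, every condition in $\RR_v$ is obeyed by some $t\in\Gamma_i\cap V_{\alpha_v}$ with $\gamma_{t,i}<\alpha_v$. Let $A^*=\bigcap_{i<\delta}\diag_{t\in\Gamma_i}A_{t,i}\in\FF$.

Given a condition $(s,A)$, choose $v\in X\cap[A\cap A^*]$ above $s$. We check that the extension $(s\cat v;A,A\cap A^*)$ forces the range of $\dot h$ to lie in $\alpha_v$. Let $(u,P)$ extend it, and let $i<\delta$. Write $u=u^-\cat u^+$, where $u^+$ begins with a strengthening of $v$. All nodes of $u^+$ are in $[A^*]$. As $v\in X$, the condition $(u^-,P\cap V_{\alpha_v})\in\RR_v$ is obeyed by some $t\in\Gamma_i\cap V_{\alpha_v}$ with $\gamma_{t,i}<\alpha_v$. The stem $t\cat u^+$ obeys $(u,P)$, and by \eqref{D} it obeys $(t,A_{t,i})$. So $(u,P)$ is compatible with a condition forcing $\dot h(i)<\alpha_v$.
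\end{proof}

\begin{lemma}\label{inacc}
Some $p_0\in\RR$ forces that $\kappa$ is strongly inaccessible.
\end{lemma}

\begin{proof}
By Lemma~\ref{limit} it is enough to find a condition forcing that $\kappa$ is regular. If $\xi=\kappa^+$, use Lemma~\ref{regular}. Otherwise $x_\xi$ is not a point in $M$. It satisfies (1a) and (1b) there, so it fails (1c). That is, some $p_0\in\RR$ forces over $M$ that $\kappa$ is weakly inaccessible. Since $M$ contains all nice $\RR$-names for subsets of $\kappa$, the condition $p_0$ forces the same over $V$.
\end{proof}

\section{Weak diamond at $\kappa$ in the extension}\label{sec:wd}

Let $G\subseteq\RR$ be generic with $p_0\in G$. By Lemmas~\ref{below} and~\ref{inacc}, in $V[G]$ the cardinal $\kappa$ is strongly inaccessible, no smaller cardinal is weakly inaccessible, and $C$ is a club in $\kappa$. Together with Lemma~\ref{ground}, the next lemma therefore completes the proof of Theorem~\ref{main}.

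\begin{lemma}\label{wd}
In $V[G]$, the principle $\Phi_\kappa$ is false.
\end{lemma}

\begin{proof}
For $\alpha\in C\setminus\{\omega\}$, let $y$ be the unique point of height $\alpha$ occurring in $G$. For $\sigma\in({}^\alpha2)^V$ put
\[
c(\sigma)=1\iff G_y\cap e_y(\sigma)\ne\emptyset.
\]
Give color $0$ to all other members of $2^{<\kappa}$. We show that for each $g:\kappa\to2$ in $V[G]$ there is $f:\kappa\to2$ with $c(f\rest\alpha)=g(\alpha)$ for all large $\alpha\in C$. Applied to $1-g$, this shows that no $g$ is a weak diamond function for $c$.

Fix a name $\dot g$ for $g$ and work in $V$. Call a node $v$ \emph{$W$-ready} if, for some $A\in\FF$, the pair $(v,A)$ reduces ``$\dot g(\alpha_v)=1$'' to $W$. By Lemma~\ref{reduce} in $M$ and the genericity of $K$, for each $\eta<\xi$ there are $q_\eta\in K$ and $W_\eta\in H(\kappa^+)$ such that $(x_\eta,q_\eta)$ is $W_\eta$-ready in $M$, with respect to $j(\RR)$ and $j(\dot g)$. By \eqref{code}, choose $f\in{}^\kappa2$ with $e_\eta(f)=W_\eta$ for all $\eta<\xi$. The set
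\[
X=\{v:\alpha_v>\omega\text{ and }v\text{ is }e_v(f\rest\alpha_v)\text{-ready}\}
\]
is open. Since $j(f)\rest\kappa=f$, we have $(x_\eta,q_\eta)\in j(X)$ for every $\eta<\xi$. Thus $X\in\FF$. Choose a witness $A_v$ for each $v\in X$, and let $A^*=X\cap\diag_{v\in X}A_v$.

By density, $G$ contains a condition $p=(s;A,A\cap A^*)$. Let $\alpha\in C$ be greater than $\alpha_s$. Take $(u,P)\in G$ below $p$ such that $u$ has an initial segment $t\cat v$ with $\alpha_v=\alpha$, and let $y$ be the point of $v$. Then $v\in[A^*]\subseteq X$. In any stem obeying $(u,P)$, the nodes of height greater than $\alpha$ are in $[A^*]$, and hence in $[A_v]$ by \eqref{D}. So every such stem obeys $(t\cat v;P,A_v)$, and this condition belongs to $G$ by Lemma~\ref{basic}(a). By the choice of $A_v$,
\[
g(\alpha)=1\iff G_y\cap e_y(f\rest\alpha)\ne\emptyset\iff c(f\rest\alpha)=1.\qedhere
\]
\end{proof}

\begin{remark}
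The argument does not determine which cardinals below $\kappa$ survive, and Theorem~\ref{main} does not require this. The equality $2^\kappa=2^{\kappa^+}$ is essential to \eqref{code}, so the proof does not address the question in \cite{golshani} of whether the conclusion is consistent with GCH.
\end{remark}

\end{document}
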